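\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Classification of strongly regular graphs with regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of a graph in a closed surface, orientable or not, is called regular if its automorphism group is transitive on flags. We determine all the strongly regular graphs which have such an embedding: they are $K_{r,r}$, $K_{r,r,r}$ and eight others, the largest being the Hamming graph $H(2,6)$. We also show that, among all graphs of diameter $2$ in which distinct vertices have distinct neighbourhoods, only finitely many have regular embeddings. This finiteness fails in diameter $3$, even for distance-regular graphs.
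\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and connected. A 2-cell embedding of a graph $X$ in a closed surface is {\em regular} if its automorphism group $G$ is transitive on flags. Suppose that $X$ has $n$ vertices and valency $k\ge3$, and fix a flag with vertex $v$ and edge $vu$. Then $G$ acts faithfully on the vertices, has order $2nk$, and is generated by the three reflections $\lambda,\rho,\tau$ associated with this flag. Here $\tau$ fixes $v$ and $u$, while $\lambda$ transposes them and commutes with $\tau$. The stabiliser of $v$ is the dihedral group
$$D=\langle R,\tau\rangle,\qquad R=\rho\tau,$$
acting naturally on the $k$ neighbours $uR^j$ of $v$. Conversely, any arc-transitive group of automorphisms of $X$ with this structure comes from a regular embedding~\cite{GNSS}.

The surface is orientable if and only if $\langle R,\lambda\tau\rangle\ne G$. Replacing $\lambda$ with $\lambda\tau$ gives the Petrie dual embedding, and if $X$ is not bipartite then at least one of the two is nonorientable.

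The question of which graphs have regular embeddings has mostly been studied one family at a time. By work of James~\cite{Ja}, James and Jones~\cite{JJ} and Wilson~\cite{Wi}, the complete graph $K_m$ with $m\ge4$ has one only for $m=4$ and $6$, with $G\cong S_4$ and $A_5$ respectively. The nonorientable regular embeddings of cubes and of complete bipartite graphs were found by Kwon and Nedela~\cite{KN} and by Kwak and Kwon~\cite{KK}. Jones~\cite{JH} and Jones and Kwon~\cite{JK} dealt with the Hamming graphs, showing in particular that $H(2,q)$ has a regular embedding only for $q=2,3,4$ and $6$. In a different direction, Jajcay, Li, \v Sir\'a\v n and Wang~\cite{JLSW} studied regular maps whose groups are quasiprimitive on vertices.

If one asks only for an {\em orientably regular} embedding, where the orientation-preserving automorphisms are transitive on arcs, then $K_q$ and $H(2,q)$ have one for every prime power $q$, and so does every Paley graph~\cite{Bi,JH,JP}. We will show that the loss of almost all these examples, once reflections are required, is a general feature of graphs of diameter at most $2$.

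A graph is {\em strongly regular}, with parameters $(n,k,a,c)$, if it is $k$-valent and not complete, and two distinct vertices have $a$ or $c$ common neighbours according as they are adjacent or not. These graphs are far from being classified, but we can find all those with regular embeddings.

\begin{theorem}\label{main}
A strongly regular graph has a regular embedding if and only if it is one of the following:
\begin{enumerate}
\item[\rm(1)] $K_{r,r}$ or $K_{r,r,r}$, where $r\ge2$;
\item[\rm(2)] the pentagon, $H(2,3)$, $H(2,4)$, the Shrikhande graph, or the Clebsch graph of valency $5$;
\item[\rm(3)] the Petersen graph, its complement $T(5)$, or $H(2,6)$.
\end{enumerate}
The graphs in {\rm(2)} have both orientable and nonorientable regular embeddings, while those in {\rm(3)} have only nonorientable ones.
\end{theorem}

For finiteness alone, no combinatorial regularity is needed. Call a graph {\em twin-free} if no two vertices have the same set of neighbours.

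\begin{theorem}\label{finite}
Only finitely many twin-free graphs of diameter at most $2$ have regular embeddings.
\end{theorem}

We do not determine this finite set. Both theorems use the classification of finite simple groups, through the bounds on element orders stated in Section~3.

In Section~2 we construct the embeddings required for Theorem~\ref{main}, and show that Theorem~\ref{finite} does not extend to diameter $3$. In Section~3 we study the normal structure of $G$ and prove Theorem~\ref{finite}. In Section~4 we complete the proof of Theorem~\ref{main}.

\section{Construction of the embeddings}

The maps in this section are all known, so we describe them briefly.

\begin{lemma}\label{exist}
Each graph in Theorem~\ref{main} has a regular embedding. It can be chosen to be nonorientable in cases {\rm(2)} and {\rm(3)}, and orientable in case {\rm(2)}.
\end{lemma}

\begin{proof}
Every cycle has regular embeddings in the sphere and in the projective plane. For $K_{r,r}$ take vertices $(i,x)$, with $i=0,1$ and $x\in\Z_r$. Let $\lambda$ transpose $(0,x)$ and $(1,x)$, let $\tau$ negate $x$, and let $R$ fix $(0,x)$ and send $(1,x)$ to $(1,x+1)$.

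For $K_{r,r,r}$ add vertices $(2,x)$, and take as faces the triangles $(0,x)$, $(1,y)$, $(2,z)$ with $x+y-z\in\{0,1\}$. This map is preserved by $\lambda$ and $\tau$, extended to send $(2,z)$ to $(2,z)$ and $(2,-1-z)$ respectively. It is also preserved by the rotation $R$ given by $(0,x)\mapsto(0,-x)$ and $(1,x)\mapsto(2,x)\mapsto(1,x+1)$, so it is regular.

The Hamming graphs are covered by~\cite{JH,JK}. The Clebsch graph is the Cayley graph of $\F_{16}$ with respect to the powers of an element $R$ of order $5$. The Shrikhande graph arises in the same way from the ring $\Z_4[R]/(R^2-R+1)$. In both cases let $R$ act by multiplication, let $\tau$ be the ring automorphism inverting $R$, and let $\lambda\tau$ be $w\mapsto1-w$. This gives an orientable regular embedding with a nonorientable Petrie dual.

The antipodal quotient of the dodecahedron embeds the Petersen graph in the projective plane. Finally, the vertices of $T(5)$ are the pairs in $\{1,\ldots,5\}$, adjacent when they meet. Here we take $G=S_5$, $v=\{1,2\}$, $R=(1\,2)(3\,4\,5)$, $\tau=(4\,5)$ and $\lambda=(2\,3)$.
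\end{proof}

The graphs $K_{r,r}$ show that twins must be excluded in Theorem~\ref{finite}. The bound on the diameter is also best possible. For a prime $p\ge5$, take the nonzero vectors in $\F_p^2$ modulo $\pm1$, and join two of them if their determinant is $\pm1$. This is the graph of the Farey map of level $p$, a regular map of type $\{3,p\}$ (see~\cite{IS}). It is twin-free and distance-regular of diameter $3$, with intersection array $\{p,p-3,1;1,2,p\}$ (see~\cite[\S12.5]{BCN}).

\section{Regular maps of diameter at most 2}

Throughout this section $X$ has diameter at most $2$, valency $k\ge3$, and a regular embedding with group $G$. The word {\em bounded} means bounded by an absolute constant.

Let $N$ be an intransitive normal subgroup of $G$, and let $k'$ be the valency of the simple quotient graph $Y=X/N$. Since $G$ is arc-transitive, no orbit of $N$ contains an edge, and each vertex has $0$ or $r:=k/k'$ neighbours in each orbit. The neighbours of $v$ in $u^N$ form an orbit of $R^{k'}$, so those of $u$ in $v^N$ form an orbit of
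\begin{equation}\label{g}
g:=\lambda R^{k'}\lambda\in N\langle R^{k'},\tau\rangle .
\end{equation}
The group on the right is the stabiliser of the arc $(v^N,u^N)$ of $Y$. It can happen that $g$ is congruent modulo $N$ to a reflection in $D$, as in the M\"obius regular maps studied by Li and \v Sir\'a\v n~\cite{LS}, and then $Y$ need not inherit a regular embedding. The following lemma gives a condition under which it does.

\begin{lemma}\label{quot}
If each edge of $Y$ lies in at least two triangles, then the kernel of the action of $G$ on $Y$ is $K=N\langle R^{k'}\rangle$. Moreover $K_v=\langle R^{k'}\rangle$, and $G/K$ is the group of a regular embedding of $Y$.
\end{lemma}

\begin{proof}
We have $k'\ge3$, so $K$ is the subgroup fixing $v^N$ and all its neighbours, and $K\cap D=\langle R^{k'}\rangle$. Now $K$ fixes $u^N$ and at least three of its neighbours. The group induced on the neighbours of $u^N$ is dihedral, so $K$ fixes them all. Thus $K$ is normalised by $\lambda$ as well as by $D$, and the result follows.
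\end{proof}

We first deal with abelian sections of $G$, by means of two lemmas on finite modules. Write $[i]_h=1+h+\cdots+h^{i-1}$ for $i\ge0$.

\begin{lemma}\label{ring}
Let $W$ be a finite $D$-module, let $x\in W$, and let $h$ be a power of $R$. If every element of $W$ has the form $x[i]_hR^j$, then $R^{12}$ acts trivially on $W$. If in addition $h=1$ and $W$ is a $p$-group with $p$ odd, then $W$ is a cyclic group.
\end{lemma}

\begin{proof}
Identify $W$ with a quotient ring of $\Z[R]$, so that $x=1$. Since $\tau$ inverts $R$, this ring has an automorphism $w\mapsto\bar w$ with $\bar R=R^{-1}$. It multiplies each $[i]_h$ by a unit, so it preserves every ideal. The hypothesis therefore passes to the local direct factors of $W$, and for the first assertion we may assume that $W$ is local. Let $\mm$ be its maximal ideal and $F$ its residue field, of characteristic $p$.

If $F\ne\F_p$ then $R\ne R^{-1}$ in $F$. Hence $F=\F_{q^2}$, the norm $w\mapsto w\bar w$ maps $F^*$ onto $\F_q^*$, and $R$ has norm $1$. Taking norms, we see that
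\begin{equation}\label{norm}
F^*=\F_p^*\langle R\rangle\quad\hbox{implies}\quad F=\F_p\ \hbox{or}\ \F_4 .
\end{equation}
If the additive group of $W$ is cyclic then $R=\bar R$, so $R^2=1$. Assume that it is not cyclic.

Suppose that $\mm=0$. If $h=1$ then $F=\F_4$ by~(\ref{norm}). Otherwise $[i]_h=(h^i-1)/(h-1)$, and $h^i-1$ has the same norm as $h^{-i}-1$. Thus there are at most $(q+1)/2$ nonzero norms, so $q\le3$. In either case $R^{12}=1$, since $R^{q+1}=1$.

Now suppose that $\mm\ne0$. Let $d>0$ be least such that $\pi:=[d]_h\in\mm$, and put $h_1=h^d$, so that $h_1\equiv1$ mod $\mm$. The elements of $\mm$ are the products $\pi[i]_{h_1}R^j$. In particular $\mm=\pi W$. By considering $\mm/\mm^2\cong F$ and using~(\ref{norm}) we obtain $F=\F_p$ or $\F_4$.

Let $p$ be odd. Then $F=\F_p$, and $p\in\mm^2$, for otherwise $\mm=pW$ and the additive group would be cyclic. Hence
$$[p]_{h_1}\equiv p+\tbinom p2(h_1-1)\equiv0\pmod{\mm^2}.$$
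An element $\pi[i]_{h_1}R^j$ of $\mm^2$ has $p\mid i$, so it lies in $\mm^3$. Thus $\mm^2=0$. If $h\equiv1$ mod $\mm$ then $d=p$, and the same congruence gives $\pi=0$, which is false. Since $R\equiv\pm1$, it follows that $h\equiv-1$. Then every element is congruent to $0$ or $\pm1$, so $p=3$, $|W|=9$ and $R^6=1$.

Let $p=2$. If $\mm^3=0$ then $R^{12}=1$, so suppose that $\mm^3\ne0$. Put $h_2=h_1^2$, so that $h_2\equiv1$ mod $\mm^2$. The elements of $\mm^2$ are the products $\pi(1+h_1)[i]_{h_2}R^j$, and those of $\mm^3$ are the ones with $i$ even. It follows that $1+h_2\notin\mm^2$, so $\mm=2W$, and hence $F=\F_4$. By considering $\mm^2/\mm^4\cong W/4W$ we see that every element of $W/4W$ has the form $iR^j$ with $i\in\Z$. Every unit of this ring therefore satisfies $w\bar w=1$. However, $w=1+2R$ gives $w\bar w=-1$, a contradiction.

For the last assertion, every element of $W$ is an integer multiple of a unit. Thus $W$ is local with $\mm=pW$, and $F=\F_p$ by~(\ref{norm}).
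\end{proof}

\begin{lemma}\label{irred}
Let $W$ be an irreducible $\F_pD$-module. Suppose that $x\in W$ is fixed by $\tau$, that $-x\in x\langle R\rangle$, and that every element of $W$ is a sum of at most two elements of $x\langle R\rangle$. Then either $|W|\le5$ and $R^2$ acts trivially, or $W\cong\F_{q^2}$ with $q\le5$ and $R$ acts as a scalar of order dividing $q+1$.
\end{lemma}

\begin{proof}
Identify $W$ with a ring as before, so that $\tau$ acts as $w\mapsto\bar w$. Every element has the form $R^j$ or $(R^i-1)R^j$, so every ideal is $\tau$-invariant. Hence $W$ is a field. If $R=\pm1$ then $W=\{0,\pm1,\pm2\}$. Otherwise $W=\F_{q^2}$, and counting nonzero norms gives $q-1\le1+(q+1)/2$.
\end{proof}

Now let $N\le A$ be normal subgroups of $G$ such that $A/N$ is an abelian $p$-group. We identify the set of $N$-orbits in $v^A$ with the group $W=A/NA_v$, so that $v^N$ corresponds to $0$. Then $A$ acts on $W$ by translations, and $D$ acts by automorphisms.

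\begin{prop}\label{abelian}
There is an even absolute constant $M$ such that $R^M$ acts trivially on every such group $W$. Moreover $A/N$ has bounded rank.
\end{prop}

\begin{proof}
First suppose that $A$ is intransitive. Define $g$ as in~(\ref{g}), with $A$ in place of $N$, and let $S$ be the orbit of $0$ under $g$. Each vertex in $v^A$ is adjacent to some neighbour $uR^j$ of $v$, so
\begin{equation}\label{cover}
W=\bigcup_jSR^j .
\end{equation}
The element $g$ acts on $W$ as $w\mapsto wh+x$, with $h\in D$ and $x\in W$. If $h\in\langle R\rangle$ then $S$ consists of the elements $x[i]_h$, so $R^{12}$ acts trivially by Lemma~\ref{ring}.

Suppose instead that $h$ is a reflection. Then $S=\langle y\rangle\cup(x+\langle y\rangle)$, where $y=x+xh$ is fixed by $h$. We may assume that $V=W/pW$ has dimension at least $2$, since $R^2$ acts trivially on a cyclic group.

If $x\in\langle y\rangle+pW$ then $V$ is covered by the images of the sets $\langle y\rangle R^j$. For odd $p$ this contradicts the last assertion of Lemma~\ref{ring}. For $p=2$ we have $y=x+xh\in2W$, giving $V=0$. Thus $x+\langle y\rangle$ is disjoint from $pW$, so $pW=\bigcup_j(\langle y\rangle\cap pW)R^j$. By Lemma~\ref{ring}, $R^{12}$ acts trivially on $pW$. An automorphism which is trivial on both $pW$ and $V$ has order dividing $p$, so it is enough to bound $|V|$.

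By~(\ref{cover}), $R$ has at most $2p$ orbits on $V$. One of $\pm\tau$ fixes at least $|V|^{1/2}$ vectors, and since it inverts $R$ it fixes at most two in each orbit. Hence $|V|\le16p^2$. We show that $p\le5$, so assume that $p$ is odd. The module $V$ has a quotient $U$ of one of the following two kinds.

(i) $U$ has dimension $2$ and has an invariant line $L$. Then $R$ acts as $\pm1$ on each of $L$ and $U/L$. If $y\in L$ then~(\ref{cover}) gives $|U/L|\le3$, and otherwise it gives $|L|\le3$. Thus $p=3$.

(ii) $U$ is irreducible of dimension at least $2$. Then $U$ is $\F_{q^2}$ or $\F_q\times\F_q$ for some power $q$ of $p$. The element $R$ preserves the norm form $Q$, given by $w^{q+1}$ or $w_1w_2$, which takes all $q$ values. By~(\ref{cover}) it takes them all on $S$, so $q\le2p$ and hence $q=p$. If $Q(y)=0$ then $y=0$, because in the second case the reflection $h$ transposes the two axes; this gives $p\le2$. So $Q(y)\ne0$, and the values of $Q/Q(y)$ on $S$ are $t^2$ and $t^2+b$, where $b$ is fixed and $t\in\F_p$. These two sets have size $(p+1)/2$. They share at least $(p-1)/4$ elements, since $s^2-t^2=b$ has at least $p-1$ solutions. Their union is $\F_p$, so $p\le5$.

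This bounds the order of $R$ on $W$ when $A$ is intransitive. If $A$ is transitive and $W\ne0$, then $G=AD$ and $X/N$ is a Cayley graph of $W$, with connection set $x\langle R\rangle$ where $x$ corresponds to $u^N$. A maximal submodule $W_1$ of $W$ comes from an intransitive normal subgroup of $G$, so $R$ has bounded order on $W_1$. By Lemma~\ref{irred} we have $|W/W_1|\le25$, so $R$ has bounded order on $W$.

In every case $W$ is generated by at most two orbits of $R$, so it has bounded rank. So has $A/N$, since $A_v\le D$ needs at most two generators.
\end{proof}

We now turn to nonabelian chief factors. For a nonabelian simple group $T$ let $\mo(T)$ be the greatest order of an element of $\Aut T$. We regard $A_5$ and $A_6$ as $L_2(5)$ and $L_2(9)$. The following facts are read off from the bounds of Guest, Morris, Praeger and Spiga~\cite{GMPS}, with the ATLAS~\cite{At} for small and sporadic groups.
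\begin{enumerate}
\item[(S1)] $\mo(L_2(q))=q+1$ for all $q\ge5$.
\item[(S2)] For the other simple groups, $\mo(T)^3/|T|\to0$ as $|T|\to\infty$. They all satisfy $2\mo(T)(\mo(T)^2+1)<|T|$, except for $A_7$. The greatest element orders in $A_7$ and $S_7$ are $7$ and $12$.
\end{enumerate}
(The closest cases in (S2) are $L_3(3)$ and $L_3(4)$, with $\mo(T)=13$ and $21$.) It follows that $\mo(T)^3\le4|T|$ for all $T$, and that $5\mo(T)^2\le|T|$ unless $T=L_2(q)$ with $q=5,7,9$ or $11$.

Let $H$ be a quotient of $G$. We keep the notation $D,R,\tau,\lambda$ for images in $H$, and write $l$ for the order of $R$ in $H$. The condition on the diameter gives
\begin{equation}\label{cosets}
H=D\cup D\lambda D\cup\bigcup_iD\lambda R^i\lambda D .
\end{equation}
The corresponding quotient graph has valency at most $l$ and diameter at most $2$, so
\begin{equation}\label{moore}
|H|\le2l(l^2+1).
\end{equation}
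If $D$ lies in a subgroup of index $2$ in $H$ then this graph is complete bipartite, and $|H|\le4l^2$.

\begin{lemma}\label{as}
If $H$ is almost simple then $L_2(q)\le H\le PGL_2(q)$ for some $q\ge5$. Either $l$ divides $q\pm1$, or $l=q$ is prime.
\end{lemma}

\begin{proof}
By~(\ref{moore}) and (S2) the socle is $L_2(q)$. Suppose that $H\not\le PGL_2(q)$. Since $H$ is generated by involutions, it induces a group of field automorphisms of order $2$. So $q=q_0^2\ge9$ and $|H|\ge q(q^2-1)$. If $D\le PGL_2(q)$ then $|H|\le4(q+1)^2$, which is impossible.

If $R\notin PGL_2(q)$ then $R^2$ has the order of an element of $PGL_2(q_0)$, by Lang's theorem. If $R\in PGL_2(q)$ and $\tau\notin PGL_2(q)$, then $R$ is unipotent or $l$ divides $q_0\pm1$. In either case $l\le2(q_0+1)$, and~(\ref{moore}) forces $q=9$, $l=8$ and $R\in M_{10}$. But $M_{10}$ is not generated by involutions, so $|H|=1440$, contradicting~(\ref{moore}).

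Thus $H\le PGL_2(q)$. If $R$ is unipotent then $l$ is the characteristic, and $q=l$ by~(\ref{moore}).
\end{proof}

Suppose that $H$ is as in Lemma~\ref{as}, with $l$ dividing $q\pm1$. Since $l\ge3$, the element $R$ lies in a unique maximal torus of $PGL_2(q)$. Diagonalise this over $\F_{q^2}$, so that it consists of the elements ${\rm diag}(z,1)$ with $z$ in the group $Z$ of $(q\pm1)$-th roots of unity. Define
$$\xi(h)=h_{11}h_{22}/\det h\qquad(h\in H).$$
In the nonsplit case the elements of $PGL_2(q)$ have rows $(\alpha,\beta)$ and $(\beta^q,\alpha^q)$, and $\xi=\alpha^{q+1}/(\alpha^{q+1}-\beta^{q+1})$.

Multiplying $h$ on either side by an element of the torus preserves $\xi$, and multiplying by $\tau$ replaces $\xi$ with $1-\xi$. Since $PGL_2(q)$ is the product of $H$ and the torus, $\xi$ maps $H$ onto $\F_q$. Direct calculation gives
\begin{equation}\label{xi}
\xi(\lambda^{-1}{\rm diag}(z,1)\lambda)=1+B(z+z^{-1}-2),\qquad B=\xi(\lambda)(1-\xi(\lambda)).
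\end{equation}
Here $B\ne0$, since $\lambda$ does not preserve or interchange the eigenspaces of $R$, and indeed sends neither of them to an eigenspace: if it did so for one, then it would for the other, because it commutes with $\tau$.

\begin{prop}\label{nonabelian}
The nonabelian chief factors of $G$ have bounded order.
\end{prop}

\begin{proof}
Let $T^j$ be such a factor, and let $H\le\Aut T\wr S_j$ be the group which $G$ induces on it. Elements of $S_j$ have order at most $3^{j/3}$, and $|\Aut T|\le|T|^2$. So~(\ref{moore}) gives $|T|^j\le4\cdot3^j|T|^6$, whence $j\le8$. We may therefore assume that $T$ is large.

An orbit $O$ of $D$ on the $j$ simple factors consists of one cycle of $R$, or of two cycles transposed by $\tau$. Hence
\begin{equation}\label{orbit}
R\hbox{ has order at most }|O|\mo(T)\hbox{ on the product of the factors in }O.
\end{equation}
By~(\ref{moore}), (S1) and (S2), it follows that $D$ has $j$ orbits and $T=L_2(q)$. If $j>1$ then $D$ lies in a subgroup of index $2$, so $|H|\le4(q+1)^{2j}$, which is false for large $q$. Thus $j=1$ and Lemma~\ref{as} applies.

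If $l=q$ is prime, then $D$ fixes the unique fixed point $\infty$ of $R$ on the projective line. Neither $\lambda$ nor any element $\lambda R^i\lambda\ne1$ fixes $\infty$, so by~(\ref{cosets}) its stabiliser is $D$. This gives $q(q-1)/2\le2q$, so $q=5$.

Otherwise let $\Sigma$ be the set of values in~(\ref{xi}) for $z\in Z$, so that $|\Sigma|\le(q+3)/2$. By~(\ref{cosets}), the set $\Sigma\cup(1-\Sigma)$ omits at most two elements of $\F_q$. The elements of $\Sigma\cap(1-\Sigma)$ arise, each at most four times, from the solutions in $Z\times Z$ of
$$z+z^{-1}+w+w^{-1}=4-B^{-1}.$$
This is a curve in a torus defined over $\F_q$. If the right side is nonzero, it is an absolutely irreducible cubic. If the right side is zero, it has the component $w=-z$. By the Hasse--Weil bound there are at least $q-O(\sqrt q)$ solutions. Therefore $|\Sigma\cup(1-\Sigma)|\le3q/4+O(\sqrt q)$, and $q$ is bounded.
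\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $X$ be twin-free. We may assume that $k\ge3$, and it is enough to bound $|G|$.

First let $A$ be an abelian normal $p$-subgroup of $G$, and apply Proposition~\ref{abelian} with $N=1$. If $A$ is transitive then $k\le M$, and we are done. Otherwise $g^M$ acts on $W$ as a translation, generating a subgroup $W_0\subseteq S$, and $S$ is a union of at most $M$ cosets of $W_0$. By~(\ref{cover}) we have $|W:W_0|\le M^2$. The $R$-invariant subgroup $(M^2)!\,W$ therefore lies in every set $SR^j$. Its vertices are adjacent to all the neighbours of $v$, so it is zero since $X$ is twin-free. Thus $W$ has bounded exponent and bounded rank. Since $|A_v|\le2|W|$, the order of $A$ is bounded.

Next let $P=O_p(G)\ne1$. By Thompson's critical subgroup theorem~\cite[Theorem~5.3.11]{Go}, $P$ has a characteristic subgroup $C$ such that $C_P(C)=Z(C)$ and $C/Z(C)$ is elementary abelian. We have just shown that $Z(C)$ has bounded order, so $p$ is bounded. By Proposition~\ref{abelian}, $C/Z(C)$ has bounded rank. Hence $|C|$ is bounded, and so is $|P|$, because $P/Z(C)$ embeds in $\Aut C$. It follows that the Fitting subgroup $F(G)$ has bounded order.

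Finally, let $F^*(G)$ be the generalised Fitting subgroup. The group $F^*(G)/F(G)$ is a direct product of nonabelian chief factors of $G$. They have distinct centralisers, each of bounded index by Proposition~\ref{nonabelian}. Since $G$ has three generators, the number of these factors is bounded. Thus $F^*(G)$ has bounded order. It contains its own centraliser, so $|G|$ is bounded.
\end{proof}

\section{Classification of the strongly regular graphs}

From now on $X$ is strongly regular with parameters $(n,k,a,c)$, and has a regular embedding with group $G$. If $k=2$ then $X$ is $K_{2,2}$ or the pentagon, so we assume that $k\ge3$.

If $c=k$ then $X$ is complete multipartite. The orientably regular embeddings of such graphs were studied by Zhang and Du~\cite{ZD}; for completeness we give a short proof of the fact we need.

\begin{lemma}\label{multi}
If $X$ is complete multipartite, with $m$ parts of size $r\ge2$, then $m\le3$.
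\end{lemma}

\begin{proof}
Suppose that $m\ge4$, and let $K$ be the kernel of the action on the parts. Then $K_v=\langle R^{m-1}\rangle$, and $K=K_vK_u$ has order $r^2$. A product of two cyclic groups is supersoluble~\cite{Hu}, so $K$ has a normal Sylow subgroup $P\ne1$. The group $P/\Phi(P)$ has rank $2$, and it is spanned by the images of the stabilisers of any two adjacent vertices. Since $\tau$ inverts $P_v$ and $P_u$, it acts on this group as $-1$, so $R^2$ acts trivially. Then the stabilisers of the adjacent vertices $u$ and $uR^2$ have the same image, a contradiction.
\end{proof}

We may now assume that $X$ is {\em primitive}, meaning that $0<c<k$. We use the following standard facts~\cite{BVM}. The eigenvalues of $X$ are $k$, $\theta>0$ and $-\eta<-1$, where
$$\theta\eta=k-c,\qquad\theta-\eta=a-c,\qquad k(k-a-1)=c(n-k-1).$$
They are integers unless $k=2c$ and $a=c-1$. If $c=1$ then $a+1$ divides $k$. The graphs in Theorem~\ref{main}(2) and (3) are determined by their parameters, except that $(16,6,2,2)$ belongs to exactly two graphs, $H(2,4)$ and the Shrikhande graph.

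We argue by induction on $n$, so we assume that every smaller primitive strongly regular graph with a regular embedding is listed in Theorem~\ref{main}.

\begin{lemma}\label{intrans}
If $G$ has a nontrivial intransitive normal subgroup, then $X$ is $H(2,3)$, $H(2,4)$ or the Shrikhande graph.
\end{lemma}

\begin{proof}
Let $N$ be an intransitive minimal normal subgroup, chosen abelian if possible, with orbits of size $f\ge2$. Let $Y$, $k'$, $r$ and $g$ be as at the start of Section~3. Counting paths of length $2$ from $v$ to $v^N$ gives
\begin{equation}\label{count}
k(r-1)=c(f-1),
\end{equation}
so $r\ge2$. The partition into orbits is equitable, so $r$ times any eigenvalue of $Y$ is an eigenvalue of $X$. Note also that a power of $R$ fixing another vertex of $v^N$ permutes its common neighbours with $v$ freely, and so has order dividing $c$.

\smallskip
{\em Case 1: $Y$ is not complete.} Then $Y$ has eigenvalues $k'$, $\theta'=\theta/r$ and $-\eta'=-\eta/r$. It is thus a primitive strongly regular graph, with parameters $(n',k',a',c')$, say. We have
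$$0<c=rk'-r^2(k'-c'),$$
so $c'>k'/2$. In particular $\theta'$ is an integer. If $a'\le1$ then $\eta'=\theta'+c'-a'\ge c'$, giving $k'-c'\ge c'$, which is false. Hence $a'\ge2$, and $Y$ has a regular embedding by Lemma~\ref{quot}.

The only graph in Theorem~\ref{main}(2) or (3) with $c'>k'/2$ is $T(5)$, with parameters $(10,6,3,4)$. This forces $r=2$, $k=12$ and $c=f=4$. The kernel $K$ in Lemma~\ref{quot} has order $8$, and $G/K\cong S_5$. As $5$ does not divide $|\Aut K|$, the group which $G$ induces on $K$ is a $\{2,3\}$-group, and hence soluble. Every soluble quotient of $G$ is a $2$-group, so the element $R^4$, of order $3$, centralises $K$. It therefore fixes $v^N$ pointwise. But $3$ does not divide $c$, so this case does not arise.

\smallskip
Thus $Y=K_m$. Since $X$ is not bipartite, $m\ge3$. By Lemma~\ref{quot} and the result on complete graphs quoted in Section~1, $m=3$, $4$ or $6$. We have $\eta=r$, so $\theta$ is an integer. Putting $e=m-1-\theta$, we obtain
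\begin{equation}\label{param}
k=(m-1)r,\quad c=er,\quad f=1+\frac{(m-1)(r-1)}e,\quad1\le e\le m-2.
\end{equation}

{\em Case 2: $m=3$.} Here $e=\theta=1$ and $f=2r-1$. The eigenvalue $-r$ has multiplicity $(8r-4)/(r+1)$, so $r=2,3,5$ or $11$. If $r=2$ then $X=H(2,3)$. Otherwise $|N|$ divides $2rf=30$, $90$ or $462$, so $N$ is soluble, and hence elementary abelian. Then $f$ is a prime power, so $(r,f)=(3,5)$ or $(5,9)$. Now $g$ acts affinely on $v^N$ with an orbit of length $r$. This is impossible, since $AGL_1(5)$ has no element of order $3$ and $AGL_2(3)$ has none of order $5$.

\smallskip
{\em Case 3: $m=4$ or $6$, and $N$ is an elementary abelian $p$-group.} By Lemma~\ref{quot} we have $g\in N\langle R^{m-1}\rangle$. So by~(\ref{cover}) and Lemma~\ref{ring}, $R^{12}$ fixes $v^N$ pointwise, and its order divides $c$. If $m=6$ this is impossible, since $k=5r$ and $c=er$ with $e\le4$.

Hence $m=4$. The linear part of $g$ is a power of $R^3$, so $g^4$ acts on $v^N$ as a translation, and $r$ divides $4p$. Also $f$ is a power of $p$. If $e=2$ then $2f=3r-1$, so $r$ is coprime to $2p$, a contradiction. If $e=1$ then $f=3r-2$, so no odd prime divides $r$. Thus $r=2,4$ or $8$, with $f=4,10$ or $22$. It follows that $r=2$, and $X$ has parameters $(16,6,2,2)$.

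\smallskip
{\em Case 4: $m=4$ or $6$, and $N\cong T^j$ is nonabelian.} A transitive abelian group is its own centraliser, so by the choice of $N$ the group $G$ has no nontrivial abelian normal subgroup. Let $K=N\langle R^{m-1}\rangle$. Then $C_K(N)$ is cyclic and normal in $G$, so it is trivial. Thus $N$ has an automorphism of order $r$, and by~(\ref{param})
\begin{equation}\label{five}
|T|^j\le|K|=fr<5r^2 .
\end{equation}
Moreover $C_G(N)$ embeds as a normal subgroup in $G/K\cong S_4$ or $A_5$, so it is trivial or isomorphic to $A_5$.

Suppose that $N':=C_G(N)\cong A_5$, so that $G=K\times N'$. Then $N'$ is intransitive, since $G/N'$ is not a quotient of $D$. Applying the argument so far to $N'$ gives $K=C_G(N')\cong A_5$. Now $k=5r$ is the order of an element of $A_5\times A_5$, so $r\le3$, contradicting~(\ref{five}).

Hence $G\le\Aut T\wr S_j$. Since $r\le\mo(T)^j$, it follows from~(\ref{five}) that $(\mo(T)^2/|T|)^j>1/5$. So $T=L_2(q)$ with $q=5,7,9$ or $11$. In each case ${\rm Out}\,T$ is a $2$-group, whereas $3$ divides $|G/N|$, so $j\ge3$. The same inequality now forces $T=A_5$ and $j=3$. But elements of $S_5\wr S_3$ have order at most $72$, and $5\cdot72^2<60^3$, again contradicting~(\ref{five}).
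\end{proof}

\begin{lemma}\label{trans}
If every nontrivial normal subgroup of $G$ is transitive, then one of the following holds:
\begin{enumerate}
\item[\rm(a)] $X$ is $H(2,3)$ or the Clebsch graph;
\item[\rm(b)] $X$ is the Petersen graph, $T(5)$ or $H(2,6)$, and $G$ is $L_2(5)$, $PGL_2(5)$ or $PGL_2(9)$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup, so that $G=ND$. If $N$ is abelian then it is regular and satisfies the hypotheses of Lemma~\ref{irred}. Since $X$ is not complete, $(n,k)=(9,4)$, $(16,5)$ or $(25,6)$. The first two give (a). The last forces $a=2$ and $c=1$, and then the eigenvalues are irrational although $k\ne2c$.

Now let $N\cong T^j$ be nonabelian. Its centraliser embeds in the soluble group $G/N$, and $G$ has no nontrivial abelian normal subgroup, so $C_G(N)=1$. The group $D$ is transitive on the simple factors, so $k\le j\mo(T)$ by~(\ref{orbit}). Then~(\ref{moore}) gives $j|T|^j\le3k^3\le12j^3|T|$, whence $j=1$. By Lemma~\ref{as} we have $L_2(q)\le G\le PGL_2(q)$ with $q\ge5$.

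If $k=q$ is prime then $n=(q^2-1)/4$ or $(q^2-1)/2$. Also $k$ divides $c(n-k-1)$, so $n\equiv1$ mod $q$. This forces $q=5$ and $n=6$, so that $X$ is complete. If $k$ is a proper divisor of $q\pm1$, then~(\ref{moore}) forces $q=5$, $k=3$ and $G=L_2(5)$, so $X$ is the Petersen graph.

In the remaining cases $k=q\pm1$ and $G=PGL_2(q)$. If $k=q-1$ then $n=q(q+1)/2$, giving $q-2-a=cq/2$. Hence $c=1$, and $a+1=q/2-1$ divides $q-1$, which is impossible for a prime power $q\ge5$. Thus $k=q+1$ and $n=q(q-1)/2$, giving
$$2(q-a)=c(q-4).$$
If $c=1$ then $a+1=(q+6)/2$ does not divide $k$. If $c\ge3$ then the parameters are
$$(10,6,3,4),\quad(21,8,1,4),\quad(28,9,2,3)\quad\hbox{or}\quad(28,9,0,4).$$
The first set gives $T(5)$, with $q=5$. The second and third have nonintegral multiplicities. The fourth has an eigenvalue of multiplicity $6$, violating the absolute bound $n\le6\cdot9/2$.

Finally let $c=2$, so that $a=4$. The eigenvalues $1\pm\sqrt q$ are integers, so $q$ is a square. Their multiplicities have sum $n-1$ and difference $\sqrt q\,(q+1)/2$. For even $q\ge16$ these two numbers have opposite parity, so $q$ is odd.

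Label each vertex $vh$, where $h\in G$, with the set $\{\xi(h),1-\xi(h)\}$. Each value $t\ne0,1$ of $\xi$ is taken by $(q+1)^2$ elements of $G$. So the label $\{t,1-t\}$ belongs to $q+1$ vertices if $t\ne\frac12$, and to $(q+1)/2$ vertices if $t=\frac12$. The $q+1$ neighbours of $v$ have label $\{t_0,1-t_0\}$, where $t_0=\xi(\lambda)$, so $t_0\ne\frac12$.

Let $\chi$ be the quadratic character of $\F_q$. By~(\ref{xi}), the number of $i\in\Z_k$ with $\xi(\lambda R^i\lambda)=t$ is
$$\nu(t)=1-\chi\bigl((t-1)(t-1+4B)\bigr).$$
Counting walks of length $2$ from $v$, and using $c=2$, we obtain $\nu(\frac12)=1$ and
$$\nu(t)+\nu(1-t)=2\qquad\hbox{for all }t\notin\{0,1,\tfrac12,t_0,1-t_0\}.$$
The first equation gives $4B=\frac12$. The second then becomes $\chi(t(t-1))=-1$, and it holds for $q-5$ values of $t$. But $t(t-1)$ is a nonsquare for exactly $(q-1)/2$ values of $t$, so $q\le9$. Hence $q=9$, and $X$ has the parameters $(36,10,4,2)$ of $H(2,6)$.
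\end{proof}

By Lemmas~\ref{multi}, \ref{intrans} and~\ref{trans}, every strongly regular graph with a regular embedding is listed in Theorem~\ref{main}. The graphs in (3) arise only in Lemma~\ref{trans}(b). There $R$ lies in no subgroup of index $2$ in $G$, so the embeddings are nonorientable. Together with Lemma~\ref{exist}, this proves Theorem~\ref{main}.

\end{document}
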